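\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ev}{\mathbf e}
\newcommand{\sv}{\mathbf s}
\newcommand{\gen}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Orthogonal, unitary and symplectic level velocity correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we follow a single eigenvalue of a Gaussian orthogonal, unitary or symplectic matrix ($\beta=1,2,4$) as a parameter $x$ is varied. Szafer, Simons and Altshuler predicted in 1993 that the autocorrelation of its velocity tends to a universal function $c(x)$ with tail $-2/(\beta\pi^2x^2)$. We prove this for all three ensembles and find the next term of the expansion. We obtain the corresponding formulae for two different levels and for the overlaps of eigenvectors. We also show that the overlaps, and with them the integral of $c$, have the same limit when the unperturbed matrix is a Wigner matrix. The main step is to locate the spectral measure of each Fourier mode of the labelled eigenvalues under Dyson Brownian motion.
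\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The classical correlation functions of random matrix theory count the eigenvalues near given points of the spectrum, without regard to which eigenvalues these are. The same is true of their parametric versions, several of which were evaluated exactly by Simons and Altshuler \cite{SA1,SA2}. In an experiment, however, it is natural to choose one energy level $\lambda_n$ and follow it as an external field $x$ changes. The standard measure of this motion is the velocity autocorrelation
\begin{equation}\label{eq:c}
c(x)=\E\,\lambda_n'(0)\lambda_n'(x),
\end{equation}
in units where the mean spacing and the mean square velocity are both one. The label $n$ depends on the whole of the spectrum below the level, so \eqref{eq:c} cannot be read off from a correlation function of fixed order. Two questions arise. Does \eqref{eq:c} have a limit for large matrices, depending only on the symmetry class? If so, does the limit obey the law
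\begin{equation}\label{eq:conj}
c(x)\sim-\frac{2}{\beta\pi^2x^2}\qquad(x\to\infty)
\end{equation}
predicted by Szafer and Altshuler \cite{SzA} and Simons and Altshuler \cite{SA1,SA2}?

For $\beta=2$, Smolyarenko and Simons \cite{SS} derived an expression for $c$ by determinantal methods. These do not extend to $\beta=1,4$, where knowledge of $c$ has rested on simulations and approximate arguments (see the reviews \cite{GMW,Za}). We answer the first question for the three Gaussian ensembles in Theorem \ref{thm:limit}. Theorem \ref{thm:wigner} extends the answer to Gaussian perturbations of Wigner matrices, though there we obtain convergence of $c$ only after one integration in $x$. We make no claim about deterministic chaotic systems, for which the same limit is expected.

The second question is our main concern. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:main}
c(x)=-\frac{2}{\beta\pi^2x^2}-\frac{12(\beta-2)}{\beta^3\pi^4x^4}+O\Big(\frac{\log x}{x^6}\Big)\qquad(\beta=1,2,4),
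\end{equation}
with equally precise formulae for the velocities of two different levels and for the overlap of their eigenvectors. We know of no earlier proof of \eqref{eq:conj}, and the second term of \eqref{eq:main} appears to be new.

\subsection{Background to the Conjecture}

The law \eqref{eq:conj} was first obtained by perturbation theory for disordered metals \cite{SzA}. Beenakker \cite{Be} and Beenakker and Rejaei \cite{BR} recovered it from a hydrodynamic approximation to Dyson's Brownian motion \cite{Dy}. These calculations concern smoothed quantities at a fixed energy, and the passage to a single level is heuristic. The behaviour of $c$ near $x=0$ was examined by Guarneri et al.\ \cite{Gu}. Alhassid and Attias \cite{AA} proposed that the mean square overlap of an eigenvector with its perturbation is a second universal function of $x$, and Wilkinson and Walker \cite{WW} studied such overlaps in a Brownian motion model.

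There are two groups of related rigorous results. For $\beta=2$, Spohn \cite{Sp} showed that the mean square displacement of a tagged particle in Dyson's model grows logarithmically, and Osada and Suzuki \cite{OS} have recently found its Gaussian scaling limit. The function $c$ is a second derivative of this mean square displacement, so the leading order of growth does not determine its tail. Secondly, when $x$ grows like a power of the matrix size, the influence of one eigenvalue on another is described by a Cauchy kernel \cite{BEYY}, and so are the eigenvector overlaps \cite{Ben} (see also \cite{AB}). In \eqref{eq:conj} the matrix size tends to infinity first, so error terms containing even a logarithm of the size cannot be used.

Our argument runs as follows. In Section \ref{sec:gauss} we use a monotonicity property of the spacings, which goes back to Tsai \cite{Ts}, to show that the Gaussian and circular Dyson motions lead to the same limit. Section \ref{sec:wigner} applies the same property to Wigner matrices. In Section \ref{sec:circ} we take a Fourier transform in the \emph{label} of the eigenvalues. Sutherland's diagonalisation \cite{Su} shows that the mode of frequency $k$ has no component relaxing more slowly than $\beta k(2\pi-k)/2$. An approximate eigenfunction then shows that nearly all of the mode relaxes at one rate. Here we let the generator act on gradients, as in Helffer and Sj\"ostrand \cite{HS}, and we cancel the singularities at collisions by using a smooth function of position, much as in Bourgade \cite{Bou}. Section \ref{sec:tail} deduces \eqref{eq:main}, and Section \ref{sec:examples} compares special cases with known results.

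Implied constants depend at most on $\beta$ and on the exponent $p$ of an $L^p$ norm $\|\cdot\|_p$. Sums over $\Z$ are limits of symmetric partial sums.

\section{Level Dynamics of Gaussian Matrices}\label{sec:gauss}

Let $\mathcal H_N$ be the space of self-adjoint $N\times N$ matrices with real, complex or quaternion entries, for $\beta=1,2,4$ respectively, with inner product $\re\tr AB$. Such a matrix has eigenvalues $\lambda_1\le\dots\le\lambda_N$, Kramers pairs being counted once, and unit eigenvectors $u_1,\dots,u_N$. Let $H_1,H_2\in\mathcal H_N$ be independent, with density proportional to $\exp(-\tr H^2/2\sigma^2)$, and put
\[
H(x)=H_1\cos(x/\sigma)+H_2\sin(x/\sigma).
\]
Choose $n=n(N)$ with $n/N$ bounded away from $0$ and $1$, and set
\[
\sigma^2=\frac{2N(1-\gamma^2)}{\beta\pi^2},\qquad\text{where}\quad \frac2\pi\int_{-1}^{\gamma}\sqrt{1-u^2}\,du=\frac nN.
\]
The semicircle law then gives unit density near $\lambda_n$, and $\lambda_n'(0)$ is a standard normal variable. These are the units of \eqref{eq:c}. For $j\in\Z$ define
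\begin{equation}\label{eq:defs}
c_N(j,x)=\E\,\lambda_n'(0)\lambda_{n+j}'(x),\qquad \Omega_N(j,x)=\E\,|\langle u_n(0),u_{n+j}(x)\rangle|^2 .
\end{equation}
Our aim in this section is to show that both have limits.

\begin{theorem}\label{thm:limit}
For each $j\in\Z$ there is a function $K_t(j)$, holomorphic and bounded by $1$ in $\re t>0$ and independent of the choice of $n$, such that
\[
\Omega_N(j,x)\to\Omega(j,x):=K_{x^2/2}(j),\qquad c_N(j,x)\to c(j,x):=\frac{\partial}{\partial x}\big(x\,\Omega(j,x)\big)
\]
as $N\to\infty$, locally uniformly in $x>0$.
\end{theorem}

We write $c(x)=c(0,x)$.

\subsection{Overlap Identity}

We need two diffusions, driven by independent standard Brownian motions $B_i$. Each has a unique strong solution in which the points never collide \cite[Section 4.3]{AGZ}, \cite{CL}.

The \emph{Gaussian model} is the stationary solution of
\[
dX_i=\sqrt2\,dB_i+\beta\sum_{m\ne i}\frac{dt}{X_i-X_m}-\frac{X_i}{\sigma^2}\,dt .
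\]
It is the ordered spectrum of the Ornstein--Uhlenbeck process in $\mathcal H_N$ which has the law of $H_1$ at each time and correlation $e^{-t/\sigma^2}$. We shift the labels so that $n$ becomes $0$, and put $\xi_i=X_i-\E X_i$.

The \emph{circular model} is an increasing sequence $(X_i)_{i\in\Z}$ with $X_{i+N}=X_i+N$ and $B_{i+N}=B_i$, solving
\[
dX_i=\sqrt2\,dB_i+\beta\sum_{m\in\Z\setminus\{i\}}\frac{dt}{X_i-X_m}.
\]
In the coordinates $X_1,\dots,X_N$ its drift is $-\nabla V$, where
\[
V=-\beta\sum_{1\le i<m\le N}\log\sin\frac{\pi(X_m-X_i)}N .
\]
The spacings lie in a simplex, and we start them from their stationary law $\mu$, whose density is proportional to $e^{-V}$. Here we put $\xi_i=X_i-i-N^{-1}\sum_{m=1}^N(X_m-m)$. This is an $N$-periodic sequence of functions of the spacings, each of mean zero.

In either model write $s_i=X_{i+1}-X_i$ and
\[
C_t(i,m)=\E\,\xi_i(0)\xi_m(t),\qquad K^N_t(i,m)=-\partial_tC_t(i,m).
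\]
The Gaussian model and the spacings of the circular model are reversible, with Dirichlet form $\E|\nabla F|^2$. For $f\in\mathbb R^N$ the gradient of $\sum f_i\xi_i$ has Euclidean length at most $|f|$. By the spectral theorem, $K_t^N$ is therefore holomorphic in $\re t>0$, and there
\begin{equation}\label{eq:contr}
\Big|\sum_{i,m}f_ig_mK^N_t(i,m)\Big|\le|f|\,|g| .
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $0<x<\pi\sigma/2$ and $t=-\sigma^2\log\cos(x/\sigma)$. With $K^N_t$ taken in the Gaussian model,
\[
\Omega_N(j,x)=e^{t/\sigma^2}K_t^N(0,j),\qquad c_N(j,x)=\frac{\partial}{\partial x}\big(\sigma\sin(x/\sigma)\,\Omega_N(j,x)\big).
\]
\end{lemma}

\begin{proof}
Let $M(r)=\E\,\lambda_n(H_1)\lambda_{n+j}(rH_1+\sqrt{1-r^2}H_2)$. Expansion in Hermite polynomials shows that $M$ is analytic for $|r|<1$. The function $\lambda_m$ is Lipschitz on $\mathcal H_N$, and almost everywhere its gradient is the projection on $u_m$. Gaussian integration by parts gives $M'(\cos(x/\sigma))=\sigma^2\Omega_N(j,x)$. The first identity follows because $C_t(0,j)=M(e^{-t/\sigma^2})-M(0)$.

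Next, $\E\,\lambda_n(x_1)\lambda_{n+j}(x_2)=M(\cos((x_2-x_1)/\sigma))$. Difference quotients of the eigenvalues are bounded by $(\|H_1\|+\|H_2\|)/\sigma$, so we may differentiate once in each variable under the expectation. Thus $c_N(j,x)=-\partial_x^2M(\cos(x/\sigma))$, which is the second identity.
\end{proof}

\subsection{Comparison Lemma}

We use the following known fact about the two models at a fixed time.

\medskip
\noindent{\bf (S)} \emph{In both models the finite dimensional distributions of $(s_i)$ converge as $N\to\infty$ to those of the same shift invariant sequence $(\sv_i)_{i\in\Z}$ of positive random variables, the spacings of the sine process with parameter $\beta$.}
\medskip

\noindent For the circular ensembles, and for the Gaussian ensembles after averaging over $n$, this is classical \cite{DG,Fo}. Erd\H os and Yau \cite[Theorem 2.3]{EY} removed the average, by proving that the joint law of finitely many consecutive rescaled spacings is asymptotically the same at all bulk labels.

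In both models $s_i$ has a log-concave law, being a linear image of a log-concave measure. By Borell's lemma \cite{Bor}, a tight family of log-concave laws has uniformly bounded moments of each order. Hence moments converge in (S), and the circular model shows that $\E\sv_i=1$.

For an interval of labels $I$ with $|I|\le N$, the \emph{free system} on $I$ is the solution of
\[
dY_i=\sqrt2\,dB_i+\beta\sum_{m\in I\setminus\{i\}}\frac{dt}{Y_i-Y_m},\qquad Y_i(0)=X_i(0)\qquad(i\in I),
\]
with the same $B_i$ as before. Call its spacings $s^I_j$, or $\sv_j^I$ if it is started from the spacings $(\sv_i)$. Given $Y(0)$, the vector $Y(t)$ is distributed as the spectrum of
\begin{equation}\label{eq:matrix}
\operatorname{diag}Y(0)+\sqrt{2t}\,H_I,
\end{equation}
where $H_I$ is a standard Gaussian vector in $\mathcal H_{|I|}$ \cite{Dy}. So for fixed $I$ and $t$, Weyl's inequality and (S) show that $(s_i(0),s_j^I(t))$ converges to $(\sv_i,\sv_j^I(t))$, in law and with all moments.

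\begin{lemma}\label{lem:compare}
If $\{j,j+1\}\subseteq I\subseteq I'$ then $s_j^I(t)\ge s_j^{I'}(t)\ge s_j(t)$ for every initial configuration. For $I=[j-R,j+R]$ we have, in both models,
\[
\limsup_{N\to\infty}\|s^I_j(t)-s_j(t)\|_1\ll\sqrt{t/R}.
\]
\end{lemma}

\begin{proof}
The drift of the $j$th spacing in the free system on $I$ is
\[
f_j(s)=\frac{2\beta}{s_j}-\beta\sum_{m\in I\setminus\{j,j+1\}}\frac{s_j}{D_{m}(D_{m}+s_j)},
\]
where $D_m$ is the distance from point $m$ to the nearer of the points $j$ and $j+1$. Each $D_m$ is a sum of other spacings, so $\partial f_j/\partial s_i\ge0$ for $i\ne j$. In the free system on $I'$, and in either model, the drift is $f_j$ plus negative terms. The noise cancels from the difference $w$ of the two vectors of spacings. Hence $w'\ge M(t)w$ in each coordinate, where $M(t)$ is the average of the Jacobian of $f$ over the segment joining the two vectors. This matrix is continuous in $t$ and nonnegative off the diagonal. As $w(0)=0$, it follows that $w\ge0$.

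By \eqref{eq:matrix}, Weyl's inequality and the bound $\E\|H_I\|\ll|I|^{1/2}$,
\[
\sum_{i=0}^{R-1}\E\,\sv_i^{[0,R]}(t)\le R+O(\sqrt{Rt}).
\]
For $0\le i<R$, monotonicity and shift invariance give
\[
\E\,\sv_j^{I}(t)\le\E\,\sv_j^{[j-i,\,j-i+R]}(t)=\E\,\sv_i^{[0,R]}(t).
\]
Averaging over $i$ yields $\E\,\sv^I_j(t)\le1+O(\sqrt{t/R})$. The norm in the lemma equals $\E s_j^I(t)-\E s_j(t)$, and by stationarity this tends to $\E\,\sv^I_j(t)-1$.
\end{proof}

\subsection{Velocity Correlations of Gaussian Matrices}

\begin{lemma}\label{lem:same}
In both models $K_t^N(0,j)$ converges, locally uniformly in $\re t>0$, to the same function $K_t(j)$.
\end{lemma}

\begin{proof}
Fix $t\ge0$ and let $I=[j-R,j+R]$. The difference $s^I_j(t)-s_j(t)$ lies between $0$ and $s_j^{[j,j+1]}(t)$, so it is bounded in $L^2$ uniformly in $N$ and $R$. By interpolation with Lemma \ref{lem:compare}, it tends to zero in $L^{3/2}$ as $N\to\infty$ and then $R\to\infty$. Also $s_i(0)$ is bounded in $L^3$, and for fixed $R$ the covariance of $s_i(0)$ and $s_j^I(t)$ has the same limit in both models. Hence $\Cov(s_i(0),s_j(t))$ converges, with the same limit in both models.

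Put $J_t=C_0-C_t=\int_0^tK_u^N\,du$. For $p,q\ge1$ the combination
\[
J_t(0,j)-J_t(p,j)-J_t(0,j+q)+J_t(p,j+q)
\]
is a finite sum of terms $\Cov(s_i(0),s_m(0))-\Cov(s_i(0),s_m(t))$. Average it over $1\le p,q\le R$. By \eqref{eq:contr}, the last three terms contribute at most $3tR^{-1/2}$. As $R$ is arbitrary, $J_t(0,j)$ converges for every $t>0$, again with the same limit in both models. Since $|J_t(0,j)|\le|t|$ in $\re t>0$, Vitali's theorem gives locally uniform convergence of $J_t(0,j)$ and of its derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Since $\sigma\to\infty$, we have $-\sigma^2\log\cos(x/\sigma)\to x^2/2$ and $\sigma\sin(x/\sigma)\to x$ locally uniformly, together with their derivatives. Now combine Lemmas \ref{lem:overlap} and \ref{lem:same} with \eqref{eq:contr}.
\end{proof}

\section{Level Dynamics of Wigner Matrices}\label{sec:wigner}

Let $\beta=1$ or $2$, and let $W\in\mathcal H_N$ be independent of $H_2$. Suppose that the real coordinates of $W$ on and above the diagonal are independent and absolutely continuous, with the same means and variances as those of $H_1$. Suppose also that the entries of $W/\sigma$ have uniformly subexponential tails. We show that such matrices lead to the limit just found.

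\begin{theorem}\label{thm:wigner}
Define $c_N^W$ and $\Omega_N^W$ by \eqref{eq:defs}, with $W+xH_2/\sigma$ in place of $H(x)$. Then for every $j\in\Z$ and $x>0$,
\[
\Omega^W_N(j,x)\to\Omega(j,x),\qquad\int_0^xc_N^W(j,y)\,dy\to\int_0^xc(j,y)\,dy .
\]
\end{theorem}

\begin{proof}
By the invariance of $H_2$ we may replace $W$ by the diagonal matrix of its eigenvalues $X_i$. Shift the labels so that $n$ becomes $0$. Then $\lambda_0'(0)$ is the standard normal variable $(H_2)_{00}/\sigma$. Integration by parts in this variable gives
\[
\int_0^xc_N^W(j,y)\,dy=\E\,\lambda_0'(0)\big(\lambda_j(x)-\lambda_j(0)\big)=x\,\Omega_N^W(j,x),
\]
so the first assertion implies the second.

By \cite[Theorem 2.2]{EY}, finitely many consecutive spacings of a Wigner matrix at a bulk label have asymptotically the same law as in the Gaussian case. Thus (S) holds for $W$. It also holds for $W+xH_2/\sigma$, which is a Wigner matrix multiplied by $1+O_x(1/N)$.

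Put $t=x^2/2$. Let $\chi$ be smooth and bounded, with $0\le\chi'\le1$ and $\chi'=1$ on $[0,M]$. For an interval $I$ containing $0$, $j$ and $j+1$, define
\[
F_I(X)=\E\big[\chi(s_j^I(t))\mid X\big].
\]
If $I_N$ is the set of all labels, then \eqref{eq:matrix} with $I=I_N$ is our perturbed matrix. Let $w_m$ be the squared modulus of coordinate $0$ of the $m$th eigenvector of \eqref{eq:matrix}. Differentiating in $X_0$,
\[
\partial_0F_I=\E\big[\chi'(s_j^I(t))(w_{j+1}-w_j)\mid X\big].
\]
The integrand is bounded by $1$. A change in $X_i$ shifts the mean of one Gaussian entry, whose standard deviation is $x$. Consequently $\partial_0F_I$ is a continuous function of the spacings in $I$, and $|\partial_0^2F_I|\le1/x$.

Take $I=[j-R,j+R]$ with $R$ large, and put $\Delta=F_I-F_{I_N}$. Lemma \ref{lem:compare} shows that $\Delta\ge0$ at every ordered configuration. If $s_{-1},s_0>\eta$ we may move $X_0$ by $\pm\eta$, and Taylor's theorem gives $0\le\Delta\pm\eta\,\partial_0\Delta+\eta^2/x$. Since always $|\partial_0\Delta|\le2$, we obtain
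\begin{equation}\label{eq:gl}
\E|\partial_0\Delta|\le\frac{\E\Delta}\eta+\frac\eta x+2\,\mathbb P\big(\min(s_{-1},s_0)\le\eta\big).
\end{equation}
As $N\to\infty$, the mean $\E\Delta$ tends to $\E\chi(\sv_j^I(t))-\E\chi(\sv_j)$. This is $O(\sqrt{t/R})$, by Lemma \ref{lem:compare} applied to the Gaussian model. So \eqref{eq:gl} tends to zero if we let $N\to\infty$, $R\to\infty$ and $\eta\to0$ in turn.

For fixed $R$, the limit of $\E\,\partial_0F_I$ exists and does not depend on the law of $W$. The same is therefore true of
\[
\E\,\partial_0F_{I_N}=\Omega^W_N(j+1,x)-\Omega^W_N(j,x)+O\big(\mathbb P(s_j^{I_N}(t)>M)\big).
\]
Letting $M\to\infty$, we find that each difference $\Omega_N^W(j,x)-\Omega_N^W(j+q,x)$ has a limit independent of the law of $W$. The overlaps are nonnegative with sum $1$, so the average of these differences over $1\le q\le R$ is within $1/R$ of $\Omega_N^W(j,x)$. Thus $\Omega_N^W(j,x)$ itself has such a limit. To identify it, take $W=H_1$. Then $W+xH_2/\sigma$ is a positive multiple of $H(\sigma\arctan(x/\sigma))$, and Theorem \ref{thm:limit} applies.
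\end{proof}

\section{Level Dynamics of Circular Ensembles}\label{sec:circ}

By Lemma \ref{lem:same} we may compute $K_t(j)$ in the circular model, which has the advantage of being invariant under the shift of labels $(\tau X)_i=X_{i+1}$. For $k\in(2\pi/N)\Z$ with $0<k<2\pi$, put
\[
U_k=\sum_{j=1}^Ne^{\ii kj}\xi_j,\qquad a(k)=\frac\beta2\,k(2\pi-k),\qquad b(k)=a(k)+k^2 .
\]
As $\xi_j\circ\tau=\xi_{j+1}$, we have $U_k\circ\tau=e^{-\ii k}U_k$. This section is devoted to the following description of the way in which $U_k$ relaxes.

\begin{theorem}\label{thm:spectral}
There is a probability measure $\nu_k$, supported in $[a(k),\infty)$, such that
\begin{equation}\label{eq:nu}
\frac1N\,\E\,U_k(t)\overline{U_k(0)}=\int\frac{e^{-\omega t}}{\omega}\,\nu_k(d\omega)\qquad(t\ge0).
\end{equation}
If $k\le\pi$ and $N>2k^{-10}$, then
\begin{equation}\label{eq:moments}
\Big|\int\Big(1-\frac{b(k)}\omega\Big)\nu_k(d\omega)\Big|+\int\Big(1-\frac{b(k)}\omega\Big)^2\nu_k(d\omega)\ll k^2\log\frac8k .
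\end{equation}
\end{theorem}

Shift invariance makes different modes uncorrelated. Also $U_{2\pi-k}=\overline{U_k}$, so that $\nu_{2\pi-k}=\nu_k$. Fourier inversion therefore turns \eqref{eq:nu} into
\begin{equation}\label{eq:inv}
C_t(0,j)=\frac1N\sum_{0<k<2\pi}\cos(kj)\int\frac{e^{-\omega t}}\omega\,\nu_k(d\omega).
\end{equation}

All functions below are functions of the spacings. The derivative $\partial_i$ moves $X_i$ together with its periodic images, and the generator is $\gen=\sum_{i=1}^N(\partial_i^2-(\partial_iV)\partial_i)$. The density $e^{-V}$ vanishes on the boundary of the simplex and has bounded gradient. We may therefore integrate by parts, without boundary terms, functions that are smooth on the closed simplex. A \emph{field} is a function with values in $\mathbb C^N$, and for fields we use the inner product
\[
\langle\psi,\varphi\rangle=\frac1N\,\E\sum_{i=1}^N\psi_i\overline{\varphi_i}
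\]
and its norm $\|\cdot\|$. The field $\ev=\nabla U_k=(e^{\ii kj})_{j}$ has norm $1$.

\subsection{Support Lemma}

For $\kappa\in\Z^N$ with $\kappa_1\ge\dots\ge\kappa_N$, let $|\kappa|=\sum\kappa_j$ and
\[
m_\kappa=\sum_{w\in S_N}\exp\Big(\frac{2\pi\ii}N\sum_{j=1}^N\kappa_{w(j)}(X_j-\bar X)\Big),\qquad\bar X=\frac1N\sum_{j=1}^NX_j .
\]
Let $\mathcal P_k$ be the span of those $m_\kappa$ with $2\pi|\kappa|/N\equiv k\pmod{2\pi}$.

\begin{lemma}\label{lem:support}
The space of $F\in L^2(\mu)$ with $F\circ\tau=e^{-\ii k}F$ has an orthonormal basis of functions $F_\alpha\in\mathcal P_k$ such that $-\gen F_\alpha=E_\alpha F_\alpha$ with $E_\alpha\ge a(k)$.
\end{lemma}

\begin{proof}
The closed simplex parametrises the conjugacy classes of $SU(N)$, and the $m_\kappa$ have the same span as the characters. This span is therefore dense in $L^2(\mu)$. The shift $\tau$ permutes the numbers $e^{2\pi\ii X_j/N}$ and adds $1$ to $\bar X$. It follows that $m_\kappa\circ\tau=e^{-2\pi\ii|\kappa|/N}m_\kappa$, so $\mathcal P_k$ is dense in the space in question.

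Sutherland \cite{Su} (see also \cite[Chapter 11]{Fo}) showed that $-\gen m_\kappa$ is $E_\kappa m_\kappa$ plus a combination of those $m_{\kappa'}$ with $|\kappa'|=|\kappa|$ and $\kappa'$ below $\kappa$ in the dominance order. With the centre of mass removed, as here,
\[
E_\kappa=\Big(\frac{2\pi}N\Big)^2\Big(\sum_j\Big(\kappa_j-\frac{|\kappa|}N\Big)^2+\frac\beta2\sum_{i<j}(\kappa_i-\kappa_j)\Big).
\]
Thus $\mathcal P_k$ is an increasing union of finite dimensional invariant subspaces, on which $-\gen$ is symmetric with eigenvalues $E_\kappa$.

Extend $a$ with period $2\pi$. On $[0,2\pi]$ it is concave, symmetric and zero at the endpoints, so it is subadditive. Since $\sum_{i<j}(\kappa_i-\kappa_j)=\sum_l l(N-l)(\kappa_l-\kappa_{l+1})$ and $\sum_ll(\kappa_l-\kappa_{l+1})=|\kappa|-N\kappa_N$, we get
\[
E_\kappa\ge\sum_{l=1}^{N-1}(\kappa_l-\kappa_{l+1})\,a\Big(\frac{2\pi l}N\Big)\ge a\Big(\frac{2\pi|\kappa|}N\Big)=a(k).\qedhere
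\]
\end{proof}

The fields $\nabla F_\alpha$ are orthogonal. Let $\mathcal G$ be their closed span, and let $A$ be the self-adjoint operator on $\mathcal G$ with $A\nabla F_\alpha=E_\alpha\nabla F_\alpha$. Then $A\ge a(k)$.

Write $U_k=\sum v_\alpha F_\alpha$. Integration by parts shows that the orthogonal projection of $\ev$ on $\mathcal G$ is $\sum v_\alpha\nabla F_\alpha$. This series also converges to $\nabla U_k$ in the sense of distributions inside the simplex, so $\ev\in\mathcal G$. We define $\nu_k$ to be the spectral measure of $A$ at the unit vector $\ev$, namely $N^{-1}\sum|v_\alpha|^2E_\alpha\delta_{E_\alpha}$. By It\^o's formula the transition semigroup multiplies $F_\alpha$ by $e^{-E_\alpha t}$. This proves the first assertion of Theorem \ref{thm:spectral}.

\subsection{Rigidity Lemma}

Put $d_j=X_j-X_0$, so that $\E d_j=j$, and let $\mathcal B_j$ be the event $|d_j-j|>|j|/2$.

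\begin{lemma}\label{lem:rigid}
For $j\ne0$ and $p\ge1$ we have, uniformly in $N$,
\[
\|d_j-j\|_p\ll\sqrt{\log(2|j|)},\qquad\mathbb P(\mathcal B_j)\ll|j|^{-p}.
\]
\end{lemma}

\begin{proof}
Since $d_j-j=\xi_j-\xi_0$, formula \eqref{eq:inv} and the support of $\nu_k$ give
\[
\E(d_j-j)^2\le\frac2N\sum_{0<k<2\pi}\frac{1-\cos kj}{a(k)}\ll\sum_{1\le l\le N/2}\frac{\min(1,l^2j^2/N^2)}{l}\ll\log(2|j|).
\]
The law of $d_j-j$ is log-concave, so its $L^p$ norm is bounded by a multiple of its $L^2$ norm \cite{Bor}. Markov's inequality gives the second estimate.
\end{proof}

\subsection{Approximate Eigenfunctions}

The gradient of the density mode $\sum e^{\ii kX_j}$ is proportional to $(e^{\ii kX_j})_j$, and is a natural candidate for an approximate eigenfunction of $A$. It is not close to $\ev$, because $X_j-j$ fluctuates by an amount that grows with $N$. We remove the slow part of this fluctuation by measuring position with a smoothed counting function. From now on we write
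\[
a=a(k),\qquad b=b(k),\qquad L=\log(8/k),\qquad\ell=k^{-10}.
\]
For $0<k\le\pi$, both $a$ and $b$ are comparable with $k$.

\begin{lemma}\label{lem:approx}
Suppose that $k\le1/2$ and $N>2\ell$. There are fields $\varphi$ and $\rho$ with
\begin{equation}\label{eq:sizes}
\|\varphi-\ev\|\ll k\sqrt L,\qquad\|\rho\|\ll k^2\sqrt L,\qquad|\langle\varphi,\rho\rangle|\ll k^3L,
\end{equation}
such that for every $\psi\in\mathcal G$,
\begin{equation}\label{eq:weak}
\langle\psi-bA^{-1}\psi,\varphi\rangle=\langle A^{-1}\psi,\rho\rangle+O(k^4\|\psi\|).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The field $\varphi$.} Fix the distribution function $G$ of a smooth even probability density supported in $[-1,1]$, and define
\[
\Theta(y)=\sum_{m\in\Z}\Big(G\Big(\frac{y-X_m}\ell\Big)-1_{m<0}\Big),\qquad\Phi(y)=e^{\ii k\Theta(y)},\qquad\varphi_j=\Phi(X_j).
\]
The sum has finitely many nonzero terms. As $\Theta(y+N)=\Theta(y)+N$, the function $\Phi$ has period $N$, and $\varphi$ is a smooth field on the closed simplex. The shift $\tau$ lowers $\Theta$ by $1$, so $\varphi_j=e^{\ii kj}\varphi_0\circ\tau^j$. The fields $Q$ and $\rho$ below transform in the same way. We may therefore compute all the quantities in \eqref{eq:sizes} at the label $0$.

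Let
\[
\Xi=\ell^{-2}\sum_{m:\ \min(|m|,|d_m|)\le2\ell}\big(1+|d_m-m|\big),\qquad\Xi_*=\Xi+\Xi^2 .
\]
Clearly $\Xi\ge1/\ell$. A term with $|m|>4\ell$ occurs only on $\mathcal B_m$, so Lemma \ref{lem:rigid} gives
\begin{equation}\label{eq:Xi}
\|\Xi_*\|_p\ll\sqrt L/\ell .
\end{equation}
If $d_m=m$ for every $m$, then $\Theta(X_0)=1/2$ and $\Theta'=1+O(1/\ell)$. Comparing with this configuration term by term, and estimating $\Theta''$ trivially, we find
\begin{equation}\label{eq:Theta}
|\Theta(X_0)|\ll\ell\,\Xi,\qquad|\Theta'(X_0+u)-1|+|\Theta''(X_0+u)|\ll\Xi\quad(|u|\le\ell).
\end{equation}
In particular $\|\varphi-\ev\|=\|\varphi_0-1\|_2\ll k\sqrt L$.

\medskip
\emph{The identity \eqref{eq:weak}.} Let $F$ be a finite combination of the $F_\alpha$, and write $V_{im}=\partial_i\partial_mV$. We have $\partial_i(-\gen F)=-\gen\partial_iF+\sum_mV_{im}\partial_mF$. Integration by parts gives
\begin{equation}\label{eq:boch}
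N\langle A\nabla F,\varphi\rangle=\E\sum_{i,m=1}^N\Big(\partial_m\partial_iF\;\overline{\partial_m\varphi_i}+V_{im}\,\partial_mF\;\overline{\varphi_i}\Big).
\end{equation}
The second sum is integrable, because $\partial_iF-\partial_mF$ vanishes where $X_i\equiv X_m\pmod N$. The same formula holds with $\nabla F$ in place of $\varphi$. As $V$ is convex, it then shows that
\begin{equation}\label{eq:hess}
\frac1N\,\E\sum_{i,m}|\partial_m\partial_iF|^2\le\langle A\nabla F,\nabla F\rangle\le\frac1a\|A\nabla F\|^2 .
\end{equation}

Now $\partial_m\varphi_i=\delta_{im}\Phi'(X_i)+\varepsilon_{im}$, where $\Phi'$ is the derivative in $y$ and
\[
\varepsilon_{im}=-\frac{\ii k\varphi_i}{\ell}\sum_{m'\equiv m\ (N)}G'\Big(\frac{X_i-X_{m'}}\ell\Big).
\]
At most one $m'$ contributes, since $N>2\ell$. Hence $\sum_m|\varepsilon_{0m}|^2\ll k^2\Xi$. By \eqref{eq:Xi}, \eqref{eq:hess} and the Cauchy--Schwarz inequality, the $\varepsilon_{im}$ contribute $O(Nk^4\|A\nabla F\|)$ to \eqref{eq:boch}. In the terms containing $\Phi'(X_i)$ we integrate by parts once more. This gives
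\[
\langle A\nabla F,\varphi\rangle=\langle\nabla F,Q\rangle+O(k^4\|A\nabla F\|),
\]
where
\[
Q_i=\Phi'(X_i)\,\partial_iV-\partial_i\big(\Phi'(X_i)\big)+\sum_mV_{im}\varphi_m .
\]
Set $\rho=Q-b\varphi$. We have proved \eqref{eq:weak} for $\psi=A\nabla F$. Such $\psi$ are dense in $\mathcal G$, so \eqref{eq:weak} follows once we have the bounds for $\rho$.

\medskip
\emph{The field $\rho$.} The partial fraction expansions of $\cot$ and $\sin^{-2}$ give
\begin{equation}\label{eq:Q}
Q_0=\beta\sum_{j\ne0}\frac{\Phi(X_0)-\Phi(X_0+d_j)+\Phi'(X_0)d_j}{d_j^2}-\partial_0\big(\Phi'(X_0)\big).
\end{equation}
The singularities at $d_j=0$ have cancelled. For the last term we use $\Phi'(X_0)=\ii k\Theta'(X_0)\varphi_0$. Since $G''(0)=0$ we have $\partial_0(\Theta'(X_0))=\Theta''(X_0)$, while $\partial_0\varphi_0=\ii k(\Theta'(X_0)-G'(0)/\ell)\varphi_0$. So \eqref{eq:Theta} gives
\[
-\partial_0\big(\Phi'(X_0)\big)=\big(k^2+O(\Xi_*)\big)\varphi_0 .
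\]
The summand in \eqref{eq:Q} equals $\varphi_0\big(k^2q(kd_j)-T(d_j)\big)$, where
\[
q(u)=\frac{1-e^{\ii u}+\ii u}{u^2},\qquad T(u)=\frac{\Psi(u)-\Psi'(0)u}{u^2},\qquad\Psi(u)=\frac{\Phi(X_0+u)}{\Phi(X_0)}-e^{\ii ku}.
\]

We first dispose of $T$. We have $\Psi(0)=0$ and $|\Psi|\le2$. By \eqref{eq:Theta}, $|\Psi'(0)|\ll\Xi$, and $|\Psi''(u)|\ll\Xi_*(1+|u|)$ for $|u|\le\ell$. Taylor's theorem for $|u|\le\ell$, and the trivial estimate for $|u|>\ell$, show that
\begin{equation}\label{eq:T}
|T(u)|\ll\Xi_*(1+|u|)\qquad\text{for all real }u .
\end{equation}
The terms $T(d_j)$ with $|j|\le k^{-3}$ therefore have total $L^2$ norm $O(k^{-6}\sqrt L/\ell)$, which is $O(k^3)$. For $|j|>k^{-3}$ we add $\Psi'(0)/j$ to $T(d_j)$, which does not change the symmetric sum. Outside $\mathcal B_j$ the result is $O((1+\Xi|d_j-j|)/j^2)$. On $\mathcal B_j$ we use \eqref{eq:T}, H\"older's inequality and Lemma \ref{lem:rigid}, obtaining an $L^2$ norm of $O(j^{-2}\sqrt L/\ell)$. Altogether $\|\sum_{j\ne0}T(d_j)\|_2\ll k^3$.

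For equally spaced points the remaining sum is
\[
\beta k^2\sum_{j\ne0}q(kj)=\beta\sum_{j\ne0}\frac{1-\cos kj}{j^2}=a .
\]
Recalling that $b=a+k^2$, we conclude that
\begin{equation}\label{eq:rho}
\big\|\rho_0\overline{\varphi_0}-\beta k^2S\big\|_2\ll k^3,\qquad\text{where}\quad S=\sum_{j\ne0}\big(q(kd_j)-q(kj)\big).
\end{equation}

On the real line $q'(u)$ and $q''(u)$ are $O((1+|u|)^{-2})$. Write
\[
q(kd_j)-q(kj)=kq'(kj)(d_j-j)+r_j .
\]
Then $|r_j|\ll k^2(d_j-j)^2\big((1+k|j|)^{-2}+1_{\mathcal B_j}\big)$, and Lemma \ref{lem:rigid} gives
\[
\sum_{j\ne0}\|r_j\|_2\ll k^2\sum_{j\ge1}\frac{\log(2j)}{(1+kj)^2}\ll kL .
\]
The linear terms have mean zero, and the sum of their $L^2$ norms is
\[
\ll k\sum_{j\ge1}\frac{\sqrt{\log(2j)}}{(1+kj)^2}\ll\sqrt L .
\]
Hence $\|S\|_2\ll\sqrt L$ and $|\E S|\ll kL$. With \eqref{eq:rho}, these are the two remaining bounds in \eqref{eq:sizes}.
\end{proof}

\subsection{Moments of the Spectral Measure}

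\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Only \eqref{eq:moments} remains. The operator $Z=1-bA^{-1}$ is self-adjoint, and it has norm $O(1)$ because $A\ge a$. The two integrals in \eqref{eq:moments} are $\langle Z\ev,\ev\rangle$ and $\|Z\ev\|^2$. For $k>1/2$ there is thus nothing to prove.

Let $k\le1/2$ and put $r=\varphi-\ev$. By \eqref{eq:weak},
\begin{equation}\label{eq:Z}
\langle Z\psi,\ev\rangle=\langle A^{-1}\psi,\rho\rangle-\langle Z\psi,r\rangle+O(k^4\|\psi\|)\qquad(\psi\in\mathcal G).
\end{equation}
The right side is $O(k\sqrt L\,\|\psi\|)$ by \eqref{eq:sizes}. Taking $\psi=Z\ev$ gives $\|Z\ev\|\ll k\sqrt L$.

Now take $\psi=\ev$ in \eqref{eq:Z}, and substitute $A^{-1}\ev=b^{-1}(\varphi-r-Z\ev)$. We obtain
\[
|\langle Z\ev,\ev\rangle|\ll\frac{|\langle\varphi,\rho\rangle|+(\|r\|+\|Z\ev\|)\|\rho\|}{k}+\|Z\ev\|\,\|r\|+k^4\ll k^2L .\qedhere
\]
\end{proof}

\section{Velocity Correlations at Large Separation}\label{sec:tail}

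We can now determine the behaviour for large $x$ of the limits in Theorems \ref{thm:limit} and \ref{thm:wigner}. The case $j=0$ of the second formula below is \eqref{eq:main}.

\begin{theorem}\label{thm:main}
Let $\beta\in\{1,2,4\}$, and put $\Gamma=\beta\pi x^2/2$ and $\zeta=\Gamma+\ii j$. Uniformly for $x\ge2$ and $j\in\Z$,
\begin{align*}
\Omega(j,x)&=\frac1\pi\re\Big[\frac1\zeta+\frac{\beta-2}{\beta\pi}\,\frac{\Gamma}{\zeta^3}\Big]+O\Big(\frac{\log x}{x^6}\Big),\\
c(j,x)&=\frac1\pi\re\Big[\frac1\zeta-\frac{2\Gamma}{\zeta^2}+\frac{\beta-2}{\beta\pi}\Big(\frac{3\Gamma}{\zeta^3}-\frac{6\Gamma^2}{\zeta^4}\Big)\Big]+O\Big(\frac{\log x}{x^6}\Big).
\end{align*}
\end{theorem}

\begin{proof}
Put $t=x^2/2$, so that $\Gamma=\beta\pi t$. By Theorem \ref{thm:limit}, $\Omega(j,x)=K_t(j)$ and $c(j,x)=(1+2t\partial_t)K_t(j)$. By Lemma \ref{lem:same} and \eqref{eq:inv}, each of these equals
\begin{equation}\label{eq:lim}
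\lim_{N\to\infty}\frac1N\sum_{0<k<2\pi}\cos(kj)\int g(\omega t)\,\nu_k(d\omega),
\end{equation}
with $g(u)=e^{-u}$ for $\Omega$ and $g(u)=(1-2u)e^{-u}$ for $c$. By symmetry it suffices to consider $k\le\pi$. The terms with $N\le2k^{-10}$ contribute $O(N^{-1/10})$, and Theorem \ref{thm:spectral} applies to the others.

Introduce the variable $z=1-b/\omega$, and write $g(\omega t)=h(z)$. With $u=\omega t=bt/(1-z)$,
\[
h'(0)=bt\,g'(bt),\qquad h''(z)=\frac{u^4g''(u)+2u^3g'(u)}{(bt)^2}.
\]
The range $\omega\ge a$ contains both $b$ and the support of $\nu_k$. On this range the two expressions above are $O((kt)^{-2}e^{-at/2})$. Taylor's theorem at $z=0$ and \eqref{eq:moments} now give
\[
\int g(\omega t)\,\nu_k(d\omega)=g(bt)+O\big(t^{-2}\log(8/k)\,e^{-at/2}\big).
\]
Moreover $bt=\Gamma k+(1-\beta/2)k^2t$, and both $bt$ and $\Gamma k$ are at least $at$. Hence
\[
g(bt)=g(\Gamma k)+(1-\beta/2)k^2t\,g'(\Gamma k)+O\big(k^4t^2e^{-at/2}\big).
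\]
Since $a\ge\beta\pi k/2$, the two error terms have integral $O(t^{-3}\log t)$ over $0<k\le\pi$. The Riemann sums in \eqref{eq:lim} converge to integrals, and extending the range of the main terms to infinity costs an exponentially small amount. So \eqref{eq:lim} equals
\[
\frac1\pi\int_0^\infty\cos(kj)\Big(g(\Gamma k)+\Big(1-\frac\beta2\Big)k^2t\,g'(\Gamma k)\Big)dk+O\Big(\frac{\log t}{t^3}\Big).
\]
Here $g'(u)$ is $-e^{-u}$ or $(2u-3)e^{-u}$. Both formulae follow from $t=\Gamma/(\beta\pi)$ and
\[
\int_0^\infty k^m\cos(kj)\,e^{-\Gamma k}\,dk=m!\,\re\zeta^{-m-1}.\qedhere
\]
\end{proof}

\section{Example Calculations}\label{sec:examples}

We finish by writing out some special cases and setting them beside earlier results.

\subsection{Calculation of $c(x)$ and of the Overlaps}

Up to an error $O(x^{-6}\log x)$, the function $c(x)$ is
\[
-\frac2{\pi^2x^2}+\frac{12}{\pi^4x^4},\qquad-\frac1{\pi^2x^2},\qquad-\frac1{2\pi^2x^2}-\frac3{8\pi^4x^4}
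\]
in the orthogonal, unitary and symplectic cases respectively. Since $x\,\Omega(0,x)$ tends to zero at both ends of $(0,\infty)$, we also have the sum rule $\int_0^\infty c(x)\,dx=0$.

For general $j$ the leading terms are
\[
\Omega(j,x)=\frac{\Gamma}{\pi(j^2+\Gamma^2)}+O(x^{-4}),\qquad c(j,x)=\frac{\Gamma(3j^2-\Gamma^2)}{\pi(j^2+\Gamma^2)^2}+O(x^{-4}).
\]
The first is the Cauchy profile of \cite{AB,Ben}, now for perturbations that spread an eigenvector over a number of levels independent of $N$. In the second, the main term is negative for $|j|<\Gamma/\sqrt3$ and positive for $|j|>\Gamma/\sqrt3$.

\subsection{Checking against Known Results}

In the notation of Lemmas \ref{lem:overlap} and \ref{lem:same}, $\E(\lambda_n(x)-\lambda_n(0))^2=2J_t(0,0)$. Integrating the first formula of Theorem \ref{thm:main} with respect to $t$ gives a constant $B_\beta$ such that
\[
\lim_{N\to\infty}\E\big(\lambda_n(x)-\lambda_n(0)\big)^2=\frac4{\beta\pi^2}\log x+B_\beta-\frac{4(\beta-2)}{\beta^3\pi^4x^2}+O\Big(\frac{\log x}{x^4}\Big).
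\]
For $\beta=2$ the first term is the logarithmic growth found by Spohn \cite{Sp}.

The following comparison plays no part in the proofs, but it tests the rate $b(k)$, from which the second term of \eqref{eq:main} comes. For small $k$ one expects $k^2$ times \eqref{eq:nu} to approximate the parametric form factor of the eigenvalue density. Replace $\nu_k$ by a point mass at $b(k)$, and take $\beta=1$, $k=2\pi v$ and $t=x^2/2$. The result is
\[
\frac{2v}{1+v}\,e^{-\pi^2x^2v(1+v)}=2v-(2\pi^2x^2+2)v^2+(\pi^4x^4+2)v^3+\cdots.
\]
These three terms agree with the expansion of the exact orthogonal form factor recorded in \cite{KS}.

\end{document}
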